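\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\mn}{\medskip\noindent}
\newcommand{\X}{\mathcal{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\kd}{\mathrm{d}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Diff}{\operatorname{Diff}}
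\newcommand{\eop}{\hfill$\Box$}
\begin{document}

\title{On the de Rham Cohomology of Quantum Homogeneous Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\X$ be a quantum homogeneous space with reductive stabilizer of a semisimple quantum group $G_q$. The L-functionals of a corepresentation $\uu$ induce a covariant first order differential calculus on $\X$. We show that for high tensor powers of $\uu$ the cohomology of the associated higher order calculus is the Ext-algebra of $\X$ over its ring of quantum differential operators. If $q$ is transcendental and $\X$ is a quantization of $K\backslash G$, it is the cohomology ring of $K\backslash G$. This de Rham theorem applies to the quantum symmetric spaces and flag manifolds of all types and to the quantum Stiefel manifolds. For many symmetric spaces we also prove that an induced calculus with the classical cohomology must have non-zero forms in all degrees.
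\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

The 3D-calculus of S.L. Woronowicz on $SU_q(2)$ came with a de Rham theorem: its cohomology is that of the three-sphere [W1]. Within the general theory of covariant calculi ([W2], [KS], Chapter 14), results of this kind are known only for special families. For transcendental $q$, Heckenberger and Sch\"uler [HS] computed the cohomology of the $N^2$-dimensional bicovariant calculi on $GL_q(N)$ and $SL_q(N)$. For $SL_q(N)$ it is larger than the classical one. Complexes of classical size exist on the irreducible quantum flag manifolds ([HK2], [HK3]) and on the full flag manifolds of type $A$ [OS]. On other quantum homogeneous spaces mainly first order differential calculi (FODC) have been studied. Schm\"udgen [S] obtained them by inducing from calculi on the quantum group which are built from L-functionals, and Hermisson [He] gave a construction that applies to quantum symmetric spaces. Already the generic Podle\'s sphere has no two-dimensional calculus of the expected form ([P], [HK1]; see also [BO]).

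Our aim is a de Rham theorem for quantum homogeneous spaces in general. The calculi are obtained as in [S], Section 6. We take the bicovariant FODC associated with $\uu^{\otimes m}$, where $\uu$ contains the trivial and all fundamental corepresentations. We induce it to the quantum space $\X$ and form the universal higher order calculus $\Omega$. There are three results.

First, let $q$ be any number which is not a root of unity and let $\X$ be reductive. For $q>0$ this includes every coideal $\ast$-subalgebra. Then for large $m$ the cohomology of $\Omega$ is independent of $\uu$ and $m$, is finite-dimensional in each degree and is represented by invariant forms (Theorem 6). Secondly, if $q$ is transcendental and $\X$ is a quantization of $K\backslash G$, then {\it the cohomology ring of $\Omega$ is that of $K\backslash G$} (Theorem 11). This is the main result. The stabilizer need not be a quantum subgroup, and the proof uses no classification. Thirdly, on quantum quaternionic projective spaces of dimension at least eight and on many other symmetric spaces, no quotient of $\Omega$ with a top degree has the classical cohomology (Theorem 12). So calculi which are larger than the classical ones cannot be avoided in such a theorem. We do not prove the comparison with $K\backslash G$ for algebraic values of $q$.

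The proof passes through the ring $D$ of operators on $\X$ generated by the multiplications and the L-functionals. That a Koszul property makes $\Omega$ dual to $D$ is the theme of Positselski's work [Po]. Dual descriptions of covariant calculi appear in [HK3] and [Be]. The use of high powers to obtain the Koszul property goes back to Backelin [Ba]. We then show that the completion of $D$ at $q=1$ is a trivial deformation of the ring of differential operators, and that no cohomology is lost by completing. The last step rests on a Poincar\'e lemma at the base point.

Section 1 fixes the setting. The calculi and their Spencer complexes are constructed in Section 2, and high tensor powers are treated in Section 3. The classical limit is the subject of Section 4. The de Rham theorem is proved in Section 5 and applied in Section 6. Section 7 contains the obstruction to a top degree.

\section{Preliminaries}

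Let $G$ be a connected, simply connected semisimple group with Lie algebra $\fg$, weight lattice $\Lambda$, simple roots $\alpha_i$ and fundamental weights $\varpi_i$. Put $\rho=\sum_i\varpi_i$ and fix a positive integer $e$ with $e(\Lambda,\Lambda)\subseteq\mathbb{Z}$. The ground field is a subfield $\bF$ of $\bC$, and $q=v^e$, where $v\in\bF^\times$ is not a root of unity. The Hopf algebra $U=U_q(\fg)$ has generators $E_i$, $F_i$ and group-like generators $\tau_\mu$, $\mu\in\Lambda$, with
$$
\Delta(E_i)=E_i\otimes 1+\tau_{\alpha_i}\otimes E_i,\qquad
\Delta(F_i)=F_i\otimes\tau_{-\alpha_i}+1\otimes F_i .
$$
It is pointed. Let $\A=\mathcal{O}(G_q)$ be the Hopf algebra of matrix coefficients of the finite-dimensional $U$-modules of type 1. It is cosemisimple and noetherian ([BG], Chapters I.7 and I.8). The elements of $U$ act as operators on $\A$ by $u(a)=a_{(1)}(u,a_{(2)})$, so that $\ve\circ u$ is the functional $(u,\cdot)$.

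A {\it quantum homogeneous space} is a unital subalgebra $\X$ of $\A$ such that $\Delta(\X)\subseteq\X\otimes\A$, that is, a $U$-stable subalgebra. These are right quantum spaces. The left quantum spaces of [S] are their mirror images. A left or right $\X$-module is called {\it covariant} if it is a sum of finite-dimensional $U$-modules of type 1 and the module multiplication is $U$-linear. A finitely generated covariant right module is a quotient of some $V\otimes\X$ with $\dim V<\infty$.

Let $\uu$ be the matrix corepresentation of $V$. The covariant endomorphisms of $V\otimes\X$ are given by the matrices $\uu^{-1}f\uu$, $f\in\End V$, whose entries lie in $\X$. Let $\cE(V)$ be the algebra of all such $f$. Classically it is the commutant of the stabilizer. We say that $\X$ is {\it reductive} if all algebras $\cE(V)$ are semisimple. Suppose that $\bF=\bC$, $v>0$ and $\X$ is a $\ast$-subalgebra for the compact real form. Taking $\uu$ unitary we see that $\cE(V)$ is a $\ast$-algebra of matrices. Hence $\X$ is reductive.

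\mn
{\bf Lemma 1.} {\it Let $\X$ be reductive. Then each covariant submodule of a covariant left or right $\X$-module has a covariant complement, all covariant modules are projective, and $\X$ is noetherian.}

\mn
{\bf Proof.} Since $\cE(V\oplus V')$ is semisimple, for each covariant map $f:V'\otimes\X\to V\otimes\X$ there is a covariant map $g$ with $fgf=f$. So each finitely generated covariant submodule of $V\otimes\X$ is the image of an idempotent of $\cE(V)$. Chains of such submodules have bounded length. Therefore $V\otimes\X$ is semisimple as a covariant module, and the first two assertions follow for right modules. The left modules $\X\otimes V^\ast$ are the duals of the modules $V\otimes\X$, so the same argument applies to them. In particular, $\X$ is a direct summand of the right $\X$-module $\A$. Hence $\A I\cap\X=I$ for all left ideals $I$ of $\X$, and similarly for right ideals. Since $\A$ is noetherian, so is $\X$.\eop

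\medskip
From now on $\X$ is reductive. If $\Gamma$ is a FODC over $\X$, its {\it universal higher order calculus} $\Omega=\bigoplus_n\Omega^n$ is the quotient of the tensor algebra of the bimodule $\Gamma$ by the ideal generated by the elements
\begin{equation}\label{rel}
\sum\nolimits_i\kd x_i\otimes\kd y_i,\quad\mbox{where }\sum\nolimits_i\kd x_i\cdot y_i=0 .
\end{equation}
By the Leibniz rule these elements form a subbimodule of $\Gamma\otimes_\X\Gamma$. The cohomology of the differential graded algebra $\Omega$ is denoted by $H(\Omega)$.

Write $\ad(u)t=u_{(1)}tS(u_{(2)})$. For a dominant weight $\lambda$ set $T_\lambda=\ad(U)\tau_{-2\lambda}$. We shall use the following facts ([JL], [BS], [KS], Section 14.5). The space $T_\lambda$ is finite-dimensional and $\Delta(T_\lambda)\subseteq U\otimes T_\lambda$. It is spanned by the entries of the usual product of the matrices $L^+$ and $S(L^-)$ of an irreducible corepresentation. Products of these spaces correspond to tensor products of corepresentations, so $\cR=\sum_\lambda T_\lambda$ is a subalgebra of $U$.

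A subspace $T$ of $U$ is called {\it admissible} if it is a finite sum of spaces $T_\lambda$ which includes $T_0=\bF1$ and all $T_{\varpi_i}$. Then the powers $T^m$ are admissible and their union is $\cR$. If $T$ belongs to $\uu$, then $T^m$ belongs to $\uu^{\otimes m}$. Applying $\ad(E_i)$ and $\ad(F_i)$ to $\tau_{-2\varpi_i}$ we find that
\begin{equation}\label{gens}
\tau_{-2\varpi_i},\quad E_i\tau_{-2\varpi_i},\quad F_i\tau_{\alpha_i-2\varpi_i}\ \in\ T .
\end{equation}

\section{Induced calculi and their Spencer complexes}

Let $T$ be admissible. The formulas
\begin{equation}\label{bimod}
(a\cdot\eta\cdot b)(t)=t_{(1)}(a)\,\eta(t_{(2)})\,b,\qquad (\kd a)(t)=t(a)-\ve(t)a
\end{equation}
define an $\A$-bimodule structure on $\Hom(T,\A)$ and a derivation of $\A$ with values in it. The subbimodule $\kd\A\cdot\A$ is the bicovariant FODC of $\A$ associated with $T$. The {\it induced} FODC on $\X$ is
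$$
\Gamma=\kd\X\cdot\X\subseteq\Hom(T,\X).
$$
Let $\Omega=\Omega_T$ be its universal higher order calculus. All $\Omega^n$ are covariant bimodules and $\kd$ commutes with $U$. By Lemma 1, each $\Omega^n$ is a finitely generated projective right $\X$-module.

We identify the elements of $\X$ with the corresponding left multiplications. Let $D$ be the subalgebra of $\End\X$ generated by $\X$ and the operators from $\cR$. We call $D$ the ring of {\it quantum differential operators}. It does not depend on $T$. Since $tx=t_{(1)}(x)t_{(2)}$, the subspaces $D_p=\X T^p$ form an algebra filtration of $D$. They are covariant bimodules for the action $u\cdot\xi=u_{(1)}\xi S(u_{(2)})$.

\mn
{\bf Lemma 2.} {\it Let $N$ be a finitely generated covariant left $\X$-submodule of $D$. Then $\Hom_\X(N,\X)$ is spanned by the maps $\xi\mapsto\xi(x)y$, where $x,y\in\X$. For each character $\chi$ of $\X$, the map $\xi\mapsto\chi\circ\xi$ on $D$ has the kernel $(\ker\chi)D$.}

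\mn
{\bf Proof.} The span of these maps is a covariant right submodule, so it has a complement $N'$. Since $N$ is finitely generated and projective, the dual of $N'$ consists of those $\xi\in N$ for which $\xi(x)=0$ for all $x$. Hence $N'=0$. By the dual basis lemma there are $\xi_a\in N$ and $x_a,y_a\in\X$ such that $\xi=\sum_a\xi(x_a)y_a\xi_a$ for all $\xi\in N$. With $N=D_p$ this gives the second assertion.\eop

\medskip
Put $\Theta=\{\xi\in D_1:\xi(1)=0\}$. This left $\X$-module is generated by the operators $t-\ve(t)$, $t\in T$, so its dual embeds into $\Hom(T,\X)$. By Lemma 2 the image is $\Gamma$. Thus $\Theta$ and $\Gamma$ are dual to each other, and the pairing satisfies
\begin{equation}\label{pair}
\langle\xi,\kd x\cdot y\rangle=\xi(x)y,\qquad
\langle\xi,x\eta\rangle=\langle\xi x-\xi(x),\eta\rangle .
\end{equation}

Let $\Theta_n$ be the left $\X$-module of right $\X$-linear maps $\Omega^n\to\X$. It is covariant, finitely generated and projective. For a linear map $\phi$ defined on $\Omega^n$ and for $\omega\in\Omega^n$ we write $\phi_\omega(y)=\phi(\omega y)$, $y\in\X$. Let $N$ be a subspace of $\End\X$ or of $\X^\ast$ such that $N\circ\X\subseteq N$. Then $\xi\otimes\kappa\mapsto\xi\circ\kappa$ is an isomorphism
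\begin{equation}\label{ident}
N\otimes_\X\Theta_n\ \cong\ \{\phi:\ \phi_\omega\in N\mbox{ for all }\omega\in\Omega^n\}.
\end{equation}
Its inverse is $\phi\mapsto\sum_a\phi_{\omega_a}\otimes\kappa_a$, where $\{\omega_a\}$ and $\{\kappa_a\}$ are dual bases of $\Omega^n$ and $\Theta_n$. Using (\ref{ident}) we regard
$$
\cS_n=D\otimes_\X\Theta_n\quad\mbox{and}\quad\cS^p_n=D_p\otimes_\X\Theta_n
$$
as spaces of maps $\Omega^n\to\X$. Each $\cS_n$ is a finitely generated projective left $D$-module.

For $n\ge1$ and $\phi\in\cS_n$ set $\partial\phi=\phi\circ\kd$. If $\kappa\in\Theta_n$, then $(\partial\kappa)_\omega(y)=\kappa(\kd\omega)y\pm\kappa(\omega\,\kd y)$. The last term is an operator from $\Theta$ applied to $y$. Hence $\partial$ maps $\cS^p_n$ into $\cS^{p+1}_{n-1}$. On $\cS_0=D$ we put $\partial\xi=\xi(1)$. In this way we obtain a complex of left $D$-modules
\begin{equation}\label{spencer}
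\cdots\longrightarrow\cS_2\longrightarrow\cS_1\longrightarrow\cS_0\longrightarrow\X\longrightarrow0,
\end{equation}
the {\it Spencer complex} of $\Omega$. The universality of $\Omega$ makes it exact in lowest order.

\mn
{\bf Lemma 3.} {\it For $n\ge0$, the map $\partial$ is injective on $\cS^0_n$, and its kernel on $\cS^1_n$ is $\partial\cS^0_{n+1}$.}

\mn
{\bf Proof.} The right module $\Omega^n$ is generated by the products of $n$ differentials. This gives the first assertion. Now let $\phi\in\cS^1_n$ and $\partial\phi=0$, so that $\phi$ vanishes on these products. By (\ref{pair}), the formula
$$
s(\omega\otimes\eta)=\langle\phi_\omega-\phi(\omega),\eta\rangle
$$
defines a right $\X$-linear map $s:\Omega^n\otimes_\X\Gamma\to\X$, and $s(\omega\otimes\kd y)=\phi(\omega y)-\phi(\omega)y$. For $n\ge1$, the kernel of $\Omega^n\otimes_\X\Gamma\to\Omega^{n+1}$ is spanned by the elements $\sum_i\sigma\,\kd x_i\otimes\kd y_i$, where $\sigma$ is a product of $n-1$ differentials and $x_i,y_i$ are as in (\ref{rel}). On such an element $s$ has the value
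$$
\phi\Big(\sigma\sum\nolimits_i\kd x_i\cdot y_i\Big)-\sum\nolimits_i\phi(\sigma\,\kd x_i)y_i=0 .
$$
So $s\in\Theta_{n+1}$. If $\omega$ is a product of $n$ differentials, then $s(\kd(\omega y))=(-1)^n\phi(\omega y)$. Hence $\phi=(-1)^n\partial s$.\eop

\section{Calculi associated with high tensor powers}

In this section modules are non-negatively graded left modules. Their homogeneous components may be infinite-dimensional. Let $B$ be a graded algebra with $B_0=\bF$. We write $\reg_BM\le r$ if $\Tor^B_i(\bF,M)$ vanishes in all degrees greater than $i+r$, for every $i$. The algebra $B$ is {\it Koszul} if $\reg_B\bF\le0$. The Veronese algebra and module are $B^{(m)}=\bigoplus_pB_{mp}$ and $M^{(m)}=\bigoplus_pM_{mp}$, graded by $p$. The next lemma is well-known in commutative algebra (see [CDR], Section 3).

\mn
{\bf Lemma 4.} {\it Let $B$ be Koszul.}\\
(i) {\it $B^{(m)}$ is Koszul, and $\reg_BM\le mr$ implies $\reg_{B^{(m)}}M^{(m)}\le r$.}\\
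(ii) {\it Let $B'$ be a graded quotient algebra of $B$ with $\reg_BB'\le1$. Then $B'$ is Koszul, and for a $B'$-module $M$, $\reg_BM\le r$ implies $\reg_{B'}M\le r$.}

\mn
{\bf Proof.} Call $M$ $r$-linear if $M=M_{\ge r}$ and $\reg M\le r$. This means that $M$ has a free resolution whose $i$-th term is generated in degree $r+i$. The module $M/M_{\ge r}$ is a finite extension of trivial modules of degrees less than $r$. Therefore, over a Koszul algebra, $\reg M\le r$ holds if and only if $M_{\ge r}$ is $r$-linear.

(i): If $\reg_BM\le mr$, then $B\otimes M_{mr}\to M_{\ge mr}$ is surjective and its kernel $M'$ is $(mr+1)$-linear. So $\reg_BM'\le m(r+1)$, and
$$
0\to(M'^{(m)})_{\ge r+1}\to B^{(m)}\otimes M_{mr}\to(M^{(m)})_{\ge r}\to0
$$
is exact. Repeating this step with $M'$ shows that $(M^{(m)})_{\ge r}$ is $r$-linear over $B^{(m)}$. The case $M=\bF$, $r=0$ gives the first assertion, and then the second follows.

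(ii): Let $M$ be a $B'$-module which is $r$-linear over $B$. Then $B'\otimes M_r\to M$ is surjective. By the long exact Tor sequence its kernel is $(r+1)$-linear over $B$. By iteration, $M$ is $r$-linear over $B'$. We conclude as in (i).\eop

\medskip
Let $z$ be a central variable and form the graded algebras
$$
R=\bigoplus\nolimits_pT^pz^p,\qquad\widetilde D=\bigoplus\nolimits_pD_pz^p .
$$
Then $\widetilde D$ is an $R$-module. If $T$ is replaced by $T^m$, they are replaced by $R^{(m)}$ and $\widetilde D^{(m)}$.

\mn
{\bf Proposition 5.} {\it There is a number $m_0$ such that, for $m\ge m_0$, the algebra $R^{(m)}$ is Koszul and $\reg_{R^{(m)}}\widetilde D^{(m)}\le1$.}

\mn
{\bf Proof.} Since $U$ is pointed, the layers of the socle series of the left coideal $T$ are graded by group-like elements. Conjugation with the $\tau_\mu$ preserves this series and these gradings. So $T$ has a basis $t_1,\dots,t_N$ of weight vectors such that $\Delta(t_i)\in\tau_{\mu_i}\otimes t_i+\sum_{j<i}U\otimes t_j$. The identities $tt'=(\ad(t_{(1)})t')t_{(2)}$ and $tx=t_{(1)}(x)t_{(2)}$ yield
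\begin{equation}\label{tri}
t_it_l\in c_{il}t_lt_i+\sum\nolimits_{j<i}Tt_j,\qquad
t_ix\in\tau_{\mu_i}(x)t_i+\sum\nolimits_{j<i}\X t_j
\end{equation}
with $c_{il}\in\bF^\times$. As in [BG], I.8.17, give $t_i$ the weight $w_i=2^N-2^{N-i}$. The $w_i$ increase, and $w_s+w_j<w_i+w_l$ for all $s$ whenever $j<i<l$.

Filter $T^p$ by the total weight of the monomials of length $p$, and filter $D_p=\X T^p$ accordingly. These filtrations are finite in each degree. By (\ref{tri}) they are multiplicative, and $\gr R$ is a quotient of the algebra $B$ with generators $y_1,\dots,y_N$ and relations $y_iy_l=c_{il}y_ly_i$, $i<l$. The algebra $B$ is noetherian and Koszul of global dimension $N$. Likewise $\gr\widetilde D$ is a quotient of the skew polynomial ring $B_\X=B\otimes\X$ with $y_ix=\tau_{\mu_i}(x)y_i$.

By Lemma 1, $B_\X$ is noetherian. So $\gr\widetilde D$ has a resolution by finitely generated free graded $B_\X$-modules. These are free over $B$, and $\bF\otimes_BB_\X=\X$ lies in degree zero. Hence each $\Tor^B_i(\bF,\gr\widetilde D)$ lies in finitely many degrees. It vanishes for $i>N$. Thus there is $m_0\ge1$ such that $\reg_B\gr\widetilde D\le m_0$ and $\reg_B\gr R\le m_0$.

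Let $m\ge m_0$. By Lemma 4(i), both $\gr R^{(m)}$ and $\gr\widetilde D^{(m)}$ have regularity at most $1$ over $B^{(m)}$. By Lemma 4(ii), the assertions hold for these associated graded objects. The filtrations induce finite filtrations on each degree of the bar complexes which compute Tor. So the vanishing of Tor passes from the graded objects to $R^{(m)}$ and $\widetilde D^{(m)}$.\eop

\mn
{\bf Theorem 6.} {\it Let $\X$ be a reductive quantum homogeneous space, let $T$ be admissible and let $\Omega=\Omega_{T^m}$ with $m\ge m_0$.}\\
(i) {\it The Spencer complex of $\Omega$ is a projective resolution of the $D$-module $\X$.}\\
(ii) {\it The graded algebra $H(\Omega)$ is anti-isomorphic to $\Ext_D(\X,\X)$. In particular, it is independent of $T$ and $m$.}\\
(iii) {\it $U$ acts trivially on $H(\Omega)$. Each $H^n(\Omega)$ is finite-dimensional and is computed by the subcomplex of invariant forms.}

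\mn
{\bf Proof.} We rename $T^m$ as $T$. Then $R$ is Koszul and $\reg_R\widetilde D\le1$.

(i): Put $\widetilde\cS_n=\bigoplus_p\cS^p_nz^{p+n}$ for $n\ge0$ and $\widetilde\cS_{-1}=\X[z]$. These form a complex of graded $\widetilde D$-modules, and it suffices to prove that it is exact. Since $\Theta_n$ is projective, $\widetilde\cS_n$ is a direct summand of a finite sum of copies of $\widetilde Dz^n$. So $\reg_R\widetilde\cS_n\le n+1$ for $n\ge0$. Let $Z_n$ be the kernel of $\partial$ on $\widetilde\cS_n$, with $Z_{-1}=\X[z]$. By Lemma 3, $Z_n$ begins in degree $n+1$, where it equals $\partial\cS^0_{n+1}$.

We show by induction that $\reg_RZ_n\le n+1$. The central element $z\in R_1$ acts as zero on $\Tor^R(\bF,\cdot)$. Hence $\Tor^R(\bF,\X[z])$ embeds into $\Tor^R(\bF,\X[z]/z\X[z])=\Tor^R(\bF,\bF)\otimes\X$. As $R$ is Koszul, this settles the case $n=-1$. If $\reg_RZ_n\le n+1$, then $Z_n$ is generated in degree $n+1$. Therefore
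$$
0\to Z_{n+1}\to\widetilde\cS_{n+1}\to Z_n\to0
$$
is exact, and the Tor sequence gives $\reg_RZ_{n+1}\le n+2$. These short exact sequences prove (i).

(ii): Evaluation $\phi\mapsto\phi(\omega)$ identifies the complex $\Omega$ with $\Hom_D(\cS,\X)$. For a closed form $\omega\in\Omega^p$ define $D$-linear maps $\lambda_\omega:\cS_{n+p}\to\cS_n$ by $(\lambda_\omega\phi)(\eta)=\phi(\omega\eta)$. They satisfy $\lambda_\omega\partial=(-1)^p\partial\lambda_\omega$ and lift the cocycle $\omega$. The assertion follows from $\lambda_{\omega\omega'}=\lambda_{\omega'}\lambda_\omega$.

(iii): For $r\in\cR$ and $\phi\in\cS_n$ we have $(\phi\circ r)_\omega=\phi_{r_{(1)}\omega}\circ r_{(2)}\in D$. So $\phi\mapsto\phi\circ r$ is a $D$-linear endomorphism of the resolution $\cS$, and it lifts $\ve(r)\,{\rm id}_\X$. Hence $r$ acts on $H(\Omega)$ as $\ve(r)$. Taking $r=\tau_{-2\varpi_i}$ we see that $H(\Omega)$ has only the weight zero, so it is a trivial module. The invariant part of $\Omega^n$ is finite-dimensional, because all multiplicities in $\X$ are finite.\eop

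\section{The classical limit}

From now on $v$ is transcendental over an algebraically closed subfield $k$ of $\bC$, for instance over $\overline{\mathbb{Q}}$, and $\bF$ is a finite extension of $k(v)$. Let $\bA\supset k$ be the discrete valuation ring of a place of $\bF$ at which $v=1$, and let $h$ be a prime element of $\bA$. Its residue field is $k$ and its completion is $k[[h]]$. The group $G$ is taken over $k$. Reduction modulo $h$ is called the {\it classical limit}.

Let $U_\bA$ be the $\bA$-algebra generated by $E_i$, $F_i$, $\tau_\mu$ and $(\tau_\mu-1)/(q-1)$. We recall some standard facts. It is a Hopf algebra with classical limit $U(\fg)$. It is noetherian, because the filtration of [DK] is defined over $\bA$ and its graded algebra is an iterated skew polynomial ring over the Cartan part. Each $U_\bA$-stable lattice in a finite-dimensional module is a direct sum of highest weight lattices, and these have irreducible classical limits. The algebra $\A_\bA=\{a\in\A:(U_\bA,a)\subseteq\bA\}$ is a direct sum of such lattices and has the classical limit $k[G]$. We put $\X_\bA=\X\cap\A_\bA$.

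Let $K$ be a reductive closed subgroup of $G$, not necessarily connected, with Lie algebra $\fk$. Then $X=K\backslash G$ is a smooth affine variety. A quantum homogeneous space $\X$ is called a {\it quantization of $X$} if
\begin{description}
\item[(Q1)] the classical limit of $\X_\bA$ is the subalgebra $k[X]$ of $k[G]$,
\item[(Q2)] the Lie algebra $\fk$ is generated by classical limits of elements $u\in U_\bA$ such that $(u,\X)=0$.
\end{description}
So both the invariant functions and the equations for infinitesimal invariance are deformed. Reductivity of $\X$ need not be assumed here, as the next lemma shows.

\mn
{\bf Lemma 7.} {\it A quantization $\X$ of $X$ is reductive. Let $V_\bA$ be a $U_\bA$-stable lattice in $V$. Then each covariant submodule of $V\otimes\X$ is the image of a covariant idempotent which preserves $V_\bA\otimes\X_\bA$. The same holds for left modules.}

\mn
{\bf Proof.} The covariant endomorphisms of $V_\bA\otimes\X_\bA$ form an $\bA$-order $\cE_\bA$ in $\cE(V)$. Taking invariants of lattices commutes with the classical limit. By (Q1), $\cE_\bA/h\cE_\bA$ is therefore the commutant of $K$ on $V_\bA/hV_\bA$, which is semisimple. So $\cE_\bA$ is a separable $\bA$-algebra. Hence $\cE(V)$ is semisimple, and a one-sided ideal of $\cE_\bA$ with $\bA$-free quotient is generated by an idempotent. By Lemma 1 a given submodule is the image of an idempotent $f\in\cE(V)$. We apply the preceding fact to $f\cE(V)\cap\cE_\bA$.\eop

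\medskip
Let $\X$ be a quantization of $X$ and set
$$
\cD=\{\xi\in D:\ \xi(\X_\bA)\subseteq\X_\bA\}.
$$
Then $D=\cD[h^{-1}]$, and $\cD/h\cD$ is a subalgebra of $\mathcal{L}=\End_kk[X]$. Let $\Diff\subseteq\mathcal{L}$ be the ring of algebraic differential operators on $X$. Fix elements $x_1,\dots,x_s$ of $\X_\bA$ whose limits generate $k[X]$. An element of $\mathcal{L}$ belongs to $\Diff$ if and only if all its sufficiently long iterated commutators with these generators vanish. A hat denotes $h$-adic completion.

\mn
{\bf Proposition 8.} {\it We have $\cD/h\cD=\Diff$. There is a $k[[h]]$-linear isomorphism $\widehat\X_\bA\cong k[X][[h]]$ which carries $\widehat\cD$ onto $\Diff[[h]]$.}

\mn
{\bf Proof.} By (\ref{gens}), $\cD/h\cD$ contains $k[X]$ and the vector fields from $\fg$. They generate $\Diff$, since $G$ acts transitively on $X$. For the converse consider the smash product $\mathcal{W}=\X_\bA\#U_\bA$, whose limit is $k[X]\#U(\fg)$. Sufficiently long commutators with the $x_j$ send a given element of $\mathcal{W}$ into $h\mathcal{W}$, and hence into any given $h^n\mathcal{W}$. If $\xi\in\cD$, then some $h^n\xi$ comes from $\mathcal{W}$. So the long commutators of $\xi$ vanish modulo $h$. This proves the first assertion.

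Next we show that every derivation $\delta:\Diff\to\mathcal{L}/\Diff$ is inner. In Hochschild cohomology we have $H^1(k[X],\mathcal{L})=\Ext^1_{k[X]}(k[X],k[X])=0$. Also $H^2(k[X],\Diff)=0$. Indeed, this group can be computed locally by the Koszul complex of the commutators with \'etale coordinates. That is the polynomial de Rham complex in the variables dual to the coordinates, so it is exact in positive degrees. It follows that $H^1(k[X],\mathcal{L}/\Diff)=0$. After subtracting an inner derivation we may thus assume that $\delta$ vanishes on $k[X]$. Let $\xi$ be a vector field and let $a\in\mathcal{L}$ represent $\delta(\xi)$. For $f\in k[X]$ we get $[\delta(\xi),f]=\delta([\xi,f])=0$, that is, $[a,f]\in\Diff$. Hence $a\in\Diff$, and so $\delta=0$.

Now choose any identification $\widehat\X_\bA\cong k[X][[h]]$ which is the identity modulo $h$. Then $\widehat\cD\subseteq\mathcal{L}[[h]]$, and the inclusion
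\begin{equation}\label{approx}
\widehat\cD\subseteq\Diff[[h]]+h^n\mathcal{L}[[h]]
\end{equation}
holds for $n=1$. Suppose it holds for some $n$. The coefficient of $h^n$, taken modulo $\Diff$, vanishes on $h\widehat\cD$ and defines a derivation $\Diff\to\mathcal{L}/\Diff$. It has the form $[a,\cdot\,]$. After conjugation with $1-h^na$, the inclusion (\ref{approx}) holds for $n+1$. The product of these conjugations converges, and in the limit $\widehat\cD\subseteq\Diff[[h]]$. Both algebras are complete and have the same reduction, so they are equal.\eop

\medskip
Put $\bD=\widehat\cD[h^{-1}]$ and $\bX=\widehat\X_\bA[h^{-1}]$. The classical Spencer resolution of $k[X]$ identifies $\Ext_{\Diff}(k[X],k[X])$ with the algebraic de Rham cohomology $H_{\rm dR}(X)$, which is finite-dimensional. We pass to Laurent series in this resolution and apply Proposition 8. This yields an isomorphism of graded algebras
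\begin{equation}\label{formal}
\Ext_\bD(\bX,\bX)\cong H_{\rm dR}(X)\otimes_kk((h)).
\end{equation}

\section{The de Rham theorem}

Let $\X$ be a quantization of $X$, let $\Omega$ be as in Theorem 6 and let $\cS$ be its Spencer complex. We have to compare $\Ext_D(\X,\X)$ with (\ref{formal}). For this we prove that $\cS$ remains exact after completion. By covariance it will be enough to look at the base point.

Let $C=\ve\circ U\subseteq\X^\ast$ be the space of restrictions to $\X$ of the functionals from $U$. It is a right module over $D$ and over $U$ by composition. By (\ref{ident}), $C\otimes_D\cS_n$ is a space of functionals on $\Omega^n$. So $U$ acts by composition on the complex
\begin{equation}\label{local}
\cdots\longrightarrow C\otimes_D\cS_1\longrightarrow C\otimes_D\cS_0=C\longrightarrow\bF\longrightarrow0,
\end{equation}
where the last map is $c\mapsto c(1)$. The following is a Poincar\'e lemma at the base point.

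\mn
{\bf Lemma 9.} {\it The complex {\rm(\ref{local})} is exact except possibly at $C$. Its homology at $C$ is annihilated by $\pi=\prod_i(1+\tau_{\varpi_i})$.}

\mn
{\bf Proof.} Let $\chi_\mu$ be the character $\ve\circ\tau_\mu$ of $\X$. Since $U$ is pointed, $C$ is a union of finite-dimensional right $\X$-modules whose composition factors are among the $\chi_\mu$. Hence a non-zero $\X$-submodule of $C$ contains an element $c\ne0$ with $c(xy)=\chi_\mu(x)c(y)$ for some $\mu$. Then $c=c(1)\chi_\mu$, so the submodule contains $\chi_\mu$.

Let $D'=\bigcup_{l\ge0}\tau_{2l\rho}D$ be the algebra generated by $D$ and all $\tau_{2\mu}$, and put $C'=\ve\circ D'$. The operators $\tau_\mu$ normalize $D'$, so $C'\tau_\mu=\chi_\mu\circ D'$. A non-zero $D'$-submodule $N$ of $C'$ therefore contains some $C'\tau_\mu$. From $C'\tau_\mu\subseteq C'$ we get $C'=C'\tau_{2\mu}\subseteq C'\tau_\mu\subseteq N$. Thus $C'$ and all $C'\tau_\mu$ are simple $D'$-modules. By (\ref{gens}) their sum is $C$. Hence $C$ is the direct sum of some of them.

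As a $D$-module, $C'\tau_\mu$ is the increasing union of the modules $\chi_{\mu+2l\rho}\circ D$. By Lemma 2, for each character $\chi$ we have
$$
(\chi\circ D)\otimes_D\cS=\cS/(\ker\chi)\cS .
$$
This is exact in positive degrees, because (\ref{spencer}) is an exact complex of projective left $\X$-modules and hence splits. The first assertion follows.

The cokernel of $C\otimes_D\cS_1\to C$ is $C\otimes_D\X$. It is a cyclic $U$-module on which $\cR$ acts by $\ve$. By (\ref{gens}), $E_i$ and $F_i$ act as zero and all $\tau_{2\mu}$ act as the identity. So it is a quotient of the group algebra of $\Lambda/2\Lambda$. The homology at $C$ is the image of the augmentation ideal, and $\pi$ annihilates this ideal.\eop

\mn
{\bf Proposition 10.} {\it The complex $\bD\otimes_D\cS$ is a projective resolution of the $\bD$-module $\bX$.}

\mn
{\bf Proof.} By Lemma 7, $\Theta_n$ has an $\bA$-form $\Theta_{n,\bA}$ which is $U_\bA$-stable and finitely generated projective over $\X_\bA$. We take $\Theta_{0,\bA}=\X_\bA$. Put $\cP_n=\cD\otimes_{\X_\bA}\Theta_{n,\bA}$ for $n\ge0$ and $\cP_{-1}=\X_\bA$. After multiplying the $\Theta_{n,\bA}$ successively by powers of $h$, the $\cP_n$ form a subcomplex $\cP$ of (\ref{spencer}). We must show that each homology module of $\widehat\cP$ is annihilated by a power of $h$.

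Let $C_\bA=\ve\circ U_\bA\subseteq C$. The kernel of $U_\bA\to C_\bA$ is a right ideal. By (Q2), $C_\bA/hC_\bA$ is thus a quotient of $U(\fg)/\fk U(\fg)$. The latter is the space of distributions on $X$ supported at the base point, and it embeds into $k[X]^\ast$. Hence $C_\bA/hC_\bA$ equals this space. Consequently, $C_\bA$ consists of all $c\in C$ with $c(\X_\bA)\subseteq\bA$, so it is a right $\cD$-module.

Write $\Phi(N)=\bA\otimes_{\X_\bA}N$ for the fibre of a left $\X_\bA$-module $N$ at $\ve$. The map $\Phi(\cD)\to C_\bA$, $\xi\mapsto\ve\circ\xi$, is bijective modulo $h$ by Proposition 8. Since $C_\bA$ is torsion-free, it is bijective modulo each $h^j$. Let $Q$ be the complex with $Q_n=C_\bA\otimes_\cD\cP_n$ for $n\ge0$ and $Q_{-1}=\bA$. Then
\begin{equation}\label{fibre}
\Phi(\cP/h^j\cP)\cong Q/h^jQ\quad\mbox{for all }j,
\end{equation}
and $Q$ is an $\bA$-form of the complex (\ref{local}).

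For $u\in U_\bA$ and $\kappa\in\Theta_{n,\bA}$ we have
$$
u\circ\kappa=(u_{(1)}\cdot\kappa)\circ u_{(2)},\qquad
\kappa\circ u=u_{(2)}\circ(S^{-1}(u_{(1)})\cdot\kappa).
$$
So $Q_n=(\ve\circ\Theta_{n,\bA})\circ U_\bA$ is a finitely generated right $U_\bA$-module. Since $U_\bA$ is noetherian, the $h$-torsion submodule of $H_n(Q)$ is annihilated by a fixed power of $h$. By Lemma 9 the torsion-free quotient is annihilated by $\pi$. Modulo $hU_\bA$, the element $\pi$ is a power of $2$. Hence $h$ acts bijectively on that quotient. The exact sequences
$$
0\to H_n(Q)/h^jH_n(Q)\to H_n(Q/h^jQ)\to\{y\in H_{n-1}(Q):h^jy=0\}\to0
$$
now show that $H_n(Q/h^jQ)$ is annihilated by a power $h^a$, where $a$ depends on $n$ but not on $j$.

We transfer this bound to $\cP$. Consider left $\X_\bA$-modules $N$ which have a compatible locally finite $U_\bA$-action and are annihilated by a power of $h$. On them $\Phi$ is exact and faithful. Indeed, if $hN=0$, then $N$ is a $G$-equivariant $k[X]$-module. It is flat, and its fibre is non-zero unless $N=0$. Also $\Tor^{\X_\bA}_i(\bA,N)=\Tor^{k[X]}_i(k,N)=0$ for $i>0$. The general case follows by filtering with powers of $h$. By (\ref{fibre}), $h^a$ therefore annihilates $H_n(\cP/h^j\cP)$ for all $j$.

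Finally, let $N=H_n(\widehat\cP)$. Since $N/h^{a+1}N$ embeds into $H_n(\cP/h^{a+1}\cP)$, we obtain $h^aN=h^{a+1}N$. The module $N$ is finitely generated over the noetherian ring $\widehat\cD\cong\Diff[[h]]$, whose Jacobson radical contains $h$. By Nakayama's lemma, $h^aN=0$.\eop

\mn
{\bf Theorem 11.} {\it Let $q$ be transcendental as in Section 4, let $K$ be a reductive closed subgroup of $G$ and let $\X$ be a quantization of $X=K\backslash G$. For each admissible space $T$ and all $m\ge m_0$ there is an isomorphism of graded algebras}
$$
H(\Omega_{T^m})\otimes_\bF\bC\ \cong\ H^\ast(X(\bC),\bC).
$$

\mn
{\bf Proof.} By Proposition 10, the functor $\bD\otimes_D-$ induces an algebra homomorphism
\begin{equation}\label{comp}
\Ext_D(\X,\X)\otimes_\bF k((h))\longrightarrow\Ext_\bD(\bX,\bX).
\end{equation}
On cochains it comes from the inclusion of $\Omega=\Hom_D(\cS,\X)$ into $\widehat\Omega=\Hom_D(\cS,\bX)$. The space $\widehat\Omega^n$ is the completion of $\Omega^n$ with respect to the $\bA$-form dual to $\Theta_{n,\bA}$. This form is the direct sum of its isotypic components, and each of them has finite rank. So $\widehat\Omega$ is a complex of Banach spaces over $k((h))$, and each cocycle is the convergent sum of its isotypic components.

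By Theorem 6(iii), the components of non-trivial type are coboundaries. By (\ref{formal}), the coboundaries have finite codimension in the cocycles. By the open mapping theorem they form a closed subspace. Hence $H(\widehat\Omega)$ is the cohomology of the direct summand of invariant forms, which is $H(\Omega)\otimes_\bF k((h))$. Thus (\ref{comp}) is bijective.

A graded commutative algebra is isomorphic to its opposite algebra. By Theorem 6(ii) and (\ref{formal}), the finite-dimensional graded algebras $H(\Omega)$ and $H_{\rm dR}(X)\otimes_k\bF$ therefore become isomorphic over $k((h))$. Their isomorphisms form a scheme of finite type over $\bF$. It is non-empty, so it has a complex point. Grothendieck's comparison theorem $H_{\rm dR}(X)\otimes_k\bC\cong H^\ast(X(\bC),\bC)$ (see [G]) completes the proof.\eop

\mn
{\bf Remarks:} 1.) The construction of $\Omega$ commutes with extension of the ground field. So the left-hand side in Theorem 11 is the de Rham cohomology of the complex quantum space $\X\otimes_\bF\bC$.

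2.) The variety $X(\bC)$ is homotopy equivalent to the compact manifold $K_c\backslash G_c$, where $K_c\subseteq G_c$ are maximal compact subgroups. If $K$ is connected, then $H(\Omega)$ satisfies Poincar\'e duality in the classical dimension $\dim G-\dim K$.

\section{Application to flag manifolds, Stiefel manifolds and symmetric spaces}

Let $\mathcal{B}$ be a left coideal subalgebra of $U$ and let $\mathcal{B}^+=\mathcal{B}\cap\ker\ve$. Then
\begin{equation}\label{inv}
\X=\{a\in\A:\ (\mathcal{B}^+U,a)=0\}
\end{equation}
is a quantum homogeneous space. Suppose that $K$ is connected and that $\fk$ is generated by limits of elements of $\mathcal{B}^+\cap U_\bA$. Then (Q2) holds and the limit of $\X_\bA$ is contained in $k[X]$. So (Q1) is equivalent to the equality of the multiplicities of irreducible modules in $\X$ and in $k[X]$. In both cases below one may take $k=\overline{\mathbb{Q}}$, so Theorem 11 applies for every transcendental complex number $q$.

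\mn
{\bf Case 1.} {\it Quotients by quantum subgroups.} Let $I$ be a set of simple roots and let $\Lambda_0$ be a subgroup of $\Lambda$ containing $I$. Let $\mathcal{B}$ be generated by $E_i,F_i$ for $\alpha_i\in I$ and by $\tau_\mu$ for $\mu\in\Lambda_0$. The limits of $E_i$, $F_i$ and $(\tau_\mu-1)/(q-1)$ generate the Lie algebra of a connected reductive subgroup $K$. The multiplicities are classical, because they are determined by characters. We obtain $G_q$ itself, the quantum flag manifolds of all types and the complex quantum Stiefel manifolds. In particular, consider the quantum sphere generated by a row of the fundamental matrix of $SL_q(N)$ and a row of its contragredient. This is the guiding example of [S], and it has the cohomology of $S^{2N-1}$.

\mn
{\bf Case 2.} {\it Quantum symmetric spaces.} Let $\theta$ be an involution of $G$ and $K=G^\theta$. Extending work of Noumi and Sugitani [NS], Letzter constructed left coideal subalgebras $\mathcal{B}$ of $U$ with the following properties ([L1], Section 7, and [L2], Section 3). They specialize to $U(\fk)$. They act semisimply on all finite-dimensional $U$-modules. The space of $\mathcal{B}$-invariants in an irreducible $U$-module has the same dimension as the space of $\fk$-invariants in its classical limit. Hence (\ref{inv}) is a quantization of $K\backslash G$. So {\it for every symmetric pair, the quantum symmetric space has a covariant differential calculus with finitely generated modules of forms and with the classical cohomology ring.} The non-standard Podle\'s spheres give the case $G=SL(2)$.

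\section{An obstruction to forms of top degree}

The calculi $\Omega_T$ may have non-zero forms in all degrees. One might hope to pass to a quotient which has a top degree and the same cohomology. In general this is impossible. The proof uses the semiclassical limit of a calculus, as in the work of Beggs and Majid [BM], and Drinfeld's Lagrangian subalgebra [D].

\mn
{\bf Theorem 12.} {\it Let $\X$ be a quantization of $K\backslash G$, where $K$ is connected of the same rank as $G$ and $\fk$ is a maximal proper subalgebra of $\fg$. Let $\Omega'$ be a quotient of some $\Omega_T$ by a covariant graded differential ideal. Suppose that $\Omega'^n=0$ for large $n$ and that $H(\Omega')$ is finite-dimensional with non-zero Euler characteristic. Then the root system $\Sigma_K$ of $K$ is invariant under the Weyl group $W$ of $G$.}

\mn
{\bf Proof.} We first show that $\Omega'^n$ has the multiplicities of a homogeneous vector bundle whose fibre is the restriction of a $G$-module.

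By Lemma 1, $\Omega'^n$ is a covariant subquotient of the $n$-th tensor power of the bimodule $\Hom(T,\X)$. This tensor power is $M\otimes\X$ with $M=(T^\ast)^{\otimes n}$. By (\ref{bimod}), $\X$ acts from the left on its fibre $M$ at $\ve$ through a sum of tensor products of representations $L^+$ and $L^-$ of $\A$. These matrices are congruent to the identity modulo $q-1$, and their first order terms are given by the classical $r$-matrix. So $M$ has a $U_\bA$-stable lattice on which the operators
\begin{equation}\label{semi}
(q-1)^{-1}(a-\ve(a)),\qquad a\in\A_\bA,
\end{equation}
act. Its limit $\bar M$ is a module over the Drinfeld double $\fg\oplus\fg^\ast$. Here the limit of (\ref{semi}) is the action of the differential of the limit of $a$ at the unit element. Recall that the double is isomorphic to $\fg\times\fg$, with $\fg$ embedded diagonally and with the difference of the invariant forms of the two factors as scalar product.

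The fibre of a covariant subbimodule of $M\otimes\X$ is stable under (\ref{semi}) for $a\in\X_\bA$. By Lemma 7 the subbimodule therefore has as its limit a homogeneous subbundle whose fibre in $\bar M$ is stable under $\fl=\fk\oplus\fk^\perp$. Since $k[X]$ is a Poisson subalgebra of $k[G]$, the space $\fl$ is an isotropic subalgebra of the double of dimension $\dim\fg$. Thus $\Omega'^n$ has the multiplicities of a bundle whose fibre $Y_n$ is an $\fl$-module.

Both projections of $\fl\subseteq\fg\times\fg$ contain $\fk$. They cannot both equal $\fk$, because isotropic subspaces of $\fk\times\fk$ have dimension at most $\dim\fk$. By maximality one projection is onto $\fg$. It is then an isomorphism which is the identity on $\fk$. Hence $Y_n$ is the restriction to $K$ of a $G$-module.

Let $\psi=\sum_n(-1)^n{\rm ch}\,Y_n$ and $\varphi=\sum_n(-1)^n{\rm ch}\,H^n(\Omega')$. These are virtual characters of $G$, and $\varphi(1)\ne0$. Taking Euler characteristics of the isotypic components of $\Omega'$ we obtain $\int_{K_c}\psi\bar f=\int_{G_c}\varphi\bar f$ for all characters $f$ of $G$. Let $\delta_K$ and $\delta_G$ be the Weyl denominators on a common maximal torus. By the Weyl integration formula,
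$$
\psi\cdot\sum_{w\in W}w\big(|\delta_K|^2\big)=|W_K|\cdot\varphi\cdot|\delta_G|^2 ,
$$
where $W_K$ is the Weyl group of $K$. Comparing the lowest order terms at the unit element shows that the polynomial
$$
p=\sum_{w\in W}\ \prod_{\alpha\in\Sigma_K,\,\alpha>0}(w\alpha)^2
$$
divides the product of the squares of all positive roots of $G$. So $p$ is a multiple of a product of positive roots, each occurring at most twice. Suppose that a root $\beta$ divides $p$. All summands of $p$ are non-negative, so each of them vanishes on the real hyperplane $\beta=0$. Hence $\beta\in\bigcap_ww\Sigma_K$. It follows that $|\Sigma_K|=\deg p\le|\bigcap_ww\Sigma_K|$, which is the assertion.\eop

\mn
{\bf Example.} Let $G$ be simple and let $K\backslash G$ be a non-Hermitian symmetric space with $K$ of maximal rank. Then $\fk$ is maximal, and the Euler characteristic $|W|/|W_K|$ is non-zero. The system $\Sigma_K$ is $W$-invariant only if it consists of all long roots. For a symmetric pair this happens only for the even-dimensional spheres. In all other cases Theorem 12 applies. Among them are the quaternionic projective spaces $\mathbb{H}P^n$, $n\ge2$, the Cayley plane and $E_8/Spin(16)$. On the corresponding quantum spaces the calculi of Theorem 11 have the classical cohomology, while no covariant quotient with a top degree does.

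\end{document}
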